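\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large The Sharp Isoperimetric Range of Corner Balls in High-Dimensional Cubes and Extremal Sets in Bourgain--Brezis--Mironescu Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 49Q20; Secondary 53A10, 26B30, 42B35.
\endgraf {\it Key words and phrases.} Relative isoperimetric inequality, cube, flat torus, Bourgain--Brezis--Mironescu space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14.5cm}
{\bf Abstract}\quad
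Let $\Omega\subset\mathbb R^n$ be a rectangular box whose shortest edge has length one, for instance the unit cube. Compactness shows that sufficiently small balls centered at a vertex minimize relative perimeter. We determine how large these balls can be when $n$ is large.
(i) They are isoperimetric exactly up to a critical radius
$r_*=1-\frac{\pi^2}{8n^2}+O(n^{-9/4})$, uniformly in the box, and below $r_*$ they are the only minimizers. They therefore solve the isoperimetric problem for all but a fraction $O(1/n)$ of the volumes for which they fit in the box.
(ii) At the volume of a ball of fixed radius $r>1$, the isoperimetric profile falls below the Euclidean one by the relative amount $(1-r^{-2})^{n/2}$, up to a power of $n$.
(iii) As an application, we compute exactly the largest Bourgain--Brezis--Mironescu $q$-norm of a set of given small perimeter.
The proofs combine concentration of measure on the boundary of a minimizer with two one-dimensional calibrations, one global and one local.
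\end{minipage}
\end{center}

\section{Introduction}

Let $n\geq2$ and $Q_0:=(0,1)^n$. For $q\in[1,\infty)$, the Bourgain--Brezis--Mironescu space $\mathcal B_q(Q_0)$ is defined through the seminorm
\begin{equation}\label{Bq}
\|f\|_{\mathcal B_q(Q_0)}:=\sup\ \varepsilon^{n-1}\sum_j
\left[\frac1{|Q_j|}\int_{Q_j}|f-f_{Q_j}|^q\,dx\right]^{1/q}.
\end{equation}
Here $f_{Q_j}$ is the mean of $f$ on $Q_j$, and the supremum runs over all $\varepsilon\in(0,1]$ and all families of at most $\varepsilon^{1-n}$ disjoint axis-parallel cubes $Q_j\subset Q_0$ of edge length $\varepsilon$. The case $q=1$ is due to Bourgain et al.\ \cite{BBM} and the general case to Jia and Yan \cite{JY}.

On characteristic functions, these seminorms are governed by the relative isoperimetric inequality in a cube. The perimeter formula of Ambrosio et al.\ \cite{ABBF} rests on Hadwiger's inequality \cite{Had},
\begin{equation}\label{had}
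P(E,Q_0)\geq4|E|(1-|E|),
\end{equation}
where $P(E,Q_0)$ is the perimeter of $E$ relative to $Q_0$. Jia and Yan \cite[Theorem 4.2]{JY} showed that, for $q>\frac n{n-1}$ and $\Lambda\in(0,1]$,
\begin{equation}\label{jy}
\sup_{P(E,Q_0)\leq\Lambda}\|\mathbf 1_E\|_{\mathcal B_q(Q_0)}
\sim\Lambda^{\frac n{(n-1)q}},
\end{equation}
with unspecified constants depending on $n$ and $q$. An exact form of \eqref{jy} requires the solution of the isoperimetric problem in the cube.

For a box $\Omega:=\prod_{i=1}^n(0,L_i)$, this is the problem of finding the \emph{isoperimetric profile}
$$
I_\Omega(v):=\inf\{P(E,\Omega):\ E\subset\Omega,\ |E|=v\}
$$
and its \emph{minimizers}. By reflection, it is equivalent to the isoperimetric problem in a rectangular flat torus. The simplest candidates are the \emph{corner balls} $\Omega\cap B(z,r)$, where $z$ is a vertex and $r\leq\min_iL_i$. Put
$$
\beta_n:=2^{-n}|B(0,1)|\quad\text{and}\quad J_n(v):=n\beta_n^{1/n}v^{1-1/n}.
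$$
A corner ball of radius $r$ has volume $v=\beta_nr^n$ and relative perimeter $J_n(v)=nv/r$.

The square is treated in \cite{BB,Ros}. In dimension three, after partial results in \cite{HPRR,Mil}, the conjecture that balls, tubes and slabs are the only minimizers in the cube was recently proved in \cite{OAI}; see \cite{DLL} for boxes. Milman \cite{Mil}, adapting an argument of Pedrosa and Ritor\'e \cite{PR}, showed that the analogous conjecture is false for $n\geq10$. In every dimension, slabs minimize for volumes near $\frac12$ \cite{AFM,Gla,Yu3}, and corner balls minimize for volumes near $0$ \cite{MJ,Mor07}. Leading-order asymptotics of the profile as $n\to\infty$ were obtained by Yu \cite{Yu1,Yu2}.

The results of \cite{MJ,Mor07} are proved by compactness, and asymptotic formulas cannot tell whether a given set is an exact minimizer. To our knowledge, the range in which corner balls minimize has not been determined for any $n\geq4$, not even approximately. We determine it sharply for large $n$. Our results, for boxes with shortest edge $1$, are the following.

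\begin{enumerate}
\item[(i)] Corner balls are minimizers if and only if their radius is at most
$$
r_*(\Omega)=1-\frac{\pi^2}{8n^2}+O(n^{-9/4}),
$$
and below this radius there are no other minimizers; see Theorem \ref{main}. The critical volume is $\beta_n[1-\frac{\pi^2}{8n}+O(n^{-5/4})]$, whereas the largest corner ball has volume $\beta_n$. For comparison, $r_*(Q_0)$ equals $\frac2\pi$ when $n=2$ and $\frac23$ when $n=3$.

\item[(ii)] For every fixed $r>1$ and $v=\beta_nr^n$,
$$
I_\Omega(v)=J_n(v)\left[1-n^{O(1)}(1-r^{-2})^{n/2}\right];
$$
see Theorem \ref{beyond}.

\item[(iii)] For fixed $q>1$, the supremum in \eqref{jy} is attained by a corner ball whenever $\Lambda$ is the perimeter of a corner ball of radius at most $1-2n^{-2}$. This fails for radii in $[1-n^{-2},1]$; see Theorem \ref{app}.
\end{enumerate}

The constant $\frac{\pi^2}8$ has a simple origin. A catenoidal neck of radius $\rho$, joining a corner ball to an opposite face, has height about $\frac{\pi\rho}{2n}$. It replaces a spherical cap of height about $\frac{\rho^2}2$, and the largest difference of these heights is $\frac{\pi^2}{8n^2}$.

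The difficulty lies in the lower bound. Such a neck changes the perimeter by a relative amount of about $n^{-n}$, and there may be $n$ necks at once. We first show, by concentration of measure, that a minimizer has very small contact with the opposite faces. A global calibration then locates a slice whose area exceeds the largest contact area by a power of $n$. Finally, a local calibration bounds the distance from that slice to the face. The two estimates are both accurate enough when the ratio of the areas is $n^{3/2}$.

Several ingredients are borrowed. The reduction to slice areas and the use of chords of the profile of the slices follow the treatment of slabs in \cite{PR,Mil}. The comparison with a truncated set is classical; see \cite{MJ}. The use of stability as a Poincar\'e inequality goes back to \cite{BdC,SZ}. We do not determine the whole profile, nor the critical radius in a given small dimension, and we do not address the optimal exponent problem posed at the end of \cite{JY}.

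Section \ref{s2} contains the contact estimate. Sections \ref{s3}, \ref{s4} and \ref{s5} prove (i), (ii) and (iii), respectively, and Section \ref{s6} states an open problem.

We close with some notation. We write $m:=n-1$ and $O:=(0,\infty)^n$, and we identify sets that differ by a null set. The \emph{radius} of a $k$-dimensional volume $U$ is the number $\varrho$ with $U=\beta_k\varrho^k$, so that $J_k(U)=kU/\varrho$. We use the elementary bounds
\begin{equation}\label{beta}
\beta_n^{-1/n}\geq2\sqrt{\frac n{2\pi e}}\geq0.48\sqrt n
\quad\text{and}\quad
\frac1n\leq\frac{\beta_n}{\beta_m}=\int_0^1(1-t^2)^{m/2}\,dt\leq1.
\end{equation}
When a parameter $R\geq1$ has been fixed, the positive constants $c$ and $C$, which may change between occurrences, and the meaning of ``$n$ large'' depend only on $R$. They never depend on the box.

\section{Contact of Minimizers with the Far Faces\label{s2}}

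In this section, we show that a minimizer of bounded radius hardly meets the \emph{far faces} $\{x_i=L_i\}$.

A set $E\subset\Omega$ is \emph{monotone} if $x\in E$ and $0<y_i\leq x_i$ for all $i$ imply $y\in E$. In that case the slice areas $V_i(t):=\mathcal H^m(E\cap\{x_i=t\})$ are nonincreasing. We put
$$
\delta_i:=V_i(L_i-)\quad\text{and}\quad\delta(E):=\max_i\delta_i.
$$
Reflection in the coordinate hyperplanes and the Euclidean isoperimetric inequality give
\begin{equation}\label{orth}
J_n(|E|)\leq P(E,O)=P(E,\Omega)+\sum_i\delta_i\leq P(E,\Omega)+n\delta(E).
\end{equation}

\begin{theorem}\label{contact}
Let $R\geq1$, let $n$ be large, and let all edges of $\Omega\subset\mathbb R^n$ have length at least $1$.
\begin{itemize}
\item[{\rm(i)}] If $r\in[\frac12,R]$ and $E$ is a monotone minimizer of volume $v=\beta_nr^n$, then $\delta(E)\leq e^{-c\sqrt n}v$.
\item[{\rm(ii)}] If $v\leq\beta_nR^n$, then $I_\Omega(v)\geq(1-e^{-c\sqrt n})J_n(v)$.
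\end{itemize}
\end{theorem}

Three lemmas prepare the proof. The first collects known facts. For (i) and the reflection in (iii), see \cite{Ros,Mil}; for (ii), see \cite{Kuw,RV}; for the rest of (iii), see \cite{Mor03,SZ,MR,Bay}.

\begin{lemma}\label{known}
Let $\Omega$ be a box and $v\in(0,|\Omega|)$.
\begin{itemize}
\item[{\rm(i)}] There exists a monotone minimizer of volume $v$.
\item[{\rm(ii)}] The function $I_\Omega^{n/(n-1)}$ is continuous and concave on $[0,|\Omega|]$. In particular, $I_\Omega$ is concave and $I_\Omega/J_n$ is nonincreasing.
\item[{\rm(iii)}] Reflecting a minimizer of volume $v$ in the faces of $\Omega$ yields an isoperimetric region in $\mathbb T:=\prod_i(\mathbb R/2L_i\mathbb Z)$. Its boundary consists of a closed set $S$ of dimension at most $n-8$ and a smooth hypersurface $\Sigma$. The sum $H$ of the principal curvatures of $\Sigma$ is constant and is at least the right derivative of $I_\Omega$ at $v$. With $A$ the second fundamental form and $\sigma$ the normalized area measure of $\Sigma$,
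\begin{equation}\label{stab}
\int_\Sigma|A|^2\varphi^2\,d\sigma\leq\int_\Sigma|\nabla\varphi|^2\,d\sigma
\end{equation}
for every Lipschitz function $\varphi$ with $\int_\Sigma\varphi\,d\sigma=0$. If $I_\Omega$ is $C^2$ near $v$, then $H=I_\Omega'(v)$ and $\int_\Sigma|A|^2\,d\sigma\leq-I_\Omega(v)I_\Omega''(v)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{bounds}
If all edges of $\Omega$ have length at least $1$, then, for $v\in(0,|\Omega|)$,
$$
\sqrt n\,(v^{1-1/n}-v)\leq I_\Omega(v)\leq J_n(v).
$$
\end{lemma}

\begin{proof}
Let $E$ be a monotone minimizer, with outer normal $\nu$. Its projection along the $i$-th axis has area $V_i(0+)$. The Loomis--Whitney inequality \cite{LW} thus gives $\prod_iV_i(0+)\geq v^{n-1}$. Since $\delta_i\leq v$ and $\sum_i|\nu_i|\leq\sqrt n$,
$$
\sqrt n\,P(E,\Omega)\geq\sum_i[V_i(0+)-\delta_i]\geq n(v^{1-1/n}-v).
$$
For the upper bound, let $F_s:=\Omega\cap B(0,s)$. The divergence theorem for the field $x$ gives
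\begin{equation}\label{div}
n|F_s|=sP(F_s,\Omega)+\sum_iL_i\delta_i(F_s).
\end{equation}
If $|F_s|=v$, then $s$ is at least the radius of $v$. Hence $P(F_s,\Omega)\leq nv/s\leq J_n(v)$.
\end{proof}

The third lemma is the calibration principle used throughout.

\begin{lemma}\label{cal}
Let $D\subset\mathbb R^m$ be open, and let $F$ have finite measure and finite perimeter in $(t_1,t_2)\times D$. Let $V(t)$ be the area of the slice of $F$ at $t$, and let $p(t)$ be its perimeter relative to $D$. Assume that $V$ is nonincreasing. Let $a$ and $g$ be Borel functions with $0\leq a\leq g$ on $[V(t_2-),V(t_1+)]$ and $p(t)\geq g(V(t))$ almost everywhere. Then, with $0/0:=0$,
$$
P(F,(t_1,t_2)\times D)\geq\int_{t_1}^{t_2}a(V(t))\,dt
+\int_{V(t_2-)}^{V(t_1+)}\sqrt{1-\frac{a(U)^2}{g(U)^2}}\,dU.
$$
\end{lemma}

\begin{proof}
We start from the standard slicing inequality (see \cite{BCF} or \cite[Section 2]{Mil})
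\begin{equation}\label{slice}
P(F,(t_1,t_2)\times D)\geq\int_{t_1}^{t_2}\sqrt{p^2+(V')^2}\,dt+|D^sV|((t_1,t_2)),
\end{equation}
where $D^sV$ is the singular part of the derivative. Put $\psi:=\sqrt{1-a^2/g^2}$. By the Cauchy--Schwarz inequality, the integrand is at least $a(V)+\psi(V)|V'|$. Since $V$ is monotone and $0\leq\psi\leq1$, the sum $\int\psi(V)|V'|\,dt+|D^sV|((t_1,t_2))$ is at least the integral of $\psi$ over $[V(t_2-),V(t_1+)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
There are two steps.

\textbf{Step 1.} \textit{We obtain concentration on the boundary of $E$.}
By Lemma \ref{bounds} and \eqref{beta}, for large $n$,
$$
I_\Omega(10v)\geq10v\left(\frac{0.48\,n}{10^{1/n}r}-\sqrt n\right)\geq\frac{3nv}r
\quad\text{and}\quad I_\Omega(v)\leq\frac{nv}r.
$$
Concavity and Lemma \ref{known}(iii) therefore give
$$
H\geq\frac{I_\Omega(10v)-I_\Omega(v)}{9v}\geq\frac n{5r}.
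$$
Hence $|A|^2\geq H^2/m\geq cn$, and \eqref{stab} is a Poincar\'e inequality with spectral gap $cn$. By the theorem of Gromov and Milman \cite{GM}, a spectral gap $\lambda$ implies that every $1$-Lipschitz function $f$ with median $M$ satisfies
$$
\sigma(\{|f-M|\geq s\})\leq Ce^{-c\sqrt\lambda\,s}.
$$
We apply this to $f(x):=\operatorname{dist}(x_i,2L_i\mathbb Z)$. One of the intervals $(0,\frac14)$ and $(\frac34,1)$, say $T$, is at distance at least $\frac14$ from $M$. Consequently,
\begin{equation}\label{conc}
P(E,\Omega\cap\{x_i\in T\})\leq Ce^{-c\sqrt n}P(E,\Omega)\leq Cne^{-c\sqrt n}v.
\end{equation}

\textbf{Step 2.} \textit{We bound the contact area.}
For large $n$, we have
$$
V_i(t)\leq V_i(0+)\leq P(E,\Omega)+\delta_i\leq(2n+1)v\leq2^{-m}.
$$
By Lemma \ref{bounds} in dimension $m$, almost every slice has relative perimeter at least $V_i(t)\geq\delta_i$. By \eqref{slice}, the left-hand side of \eqref{conc} is then at least $\delta_i/4$. This gives (i), after decreasing $c$.

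For $v=\beta_nR^n$, assertion (ii) follows from (i) and \eqref{orth}. It extends to smaller volumes because $I_\Omega/J_n$ is nonincreasing.
\end{proof}

\section{The Sharp Range of Corner Balls\label{s3}}

\subsection{The Critical Radius and the Main Theorem}

For a box with shortest edge $1$, define
$$
r_*(\Omega):=\sup\{r>0:\ I_\Omega(\beta_nr^n)=J_n(\beta_nr^n)\}.
$$
By Lemmas \ref{known}(ii) and \ref{bounds}, $I_\Omega=J_n$ at all volumes of radius at most $r_*(\Omega)$, and $I_\Omega<J_n$ at all larger volumes.

\begin{theorem}\label{main}
There exist absolute constants $C$ and $n_0$ such that, for every $n\geq n_0$ and every box $\Omega\subset\mathbb R^n$ with shortest edge $1$,
\begin{equation}\label{rstar}
\left|r_*(\Omega)-1+\frac{\pi^2}{8n^2}\right|\leq Cn^{-9/4}.
\end{equation}
Moreover, if $0<r<r_*(\Omega)$, then the minimizers of volume $\beta_nr^n$ are exactly the corner balls of radius $r$.
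\end{theorem}

\begin{remark}
By Lemma \ref{known}(iii), geodesic balls in a rectangular flat torus of injectivity radius $1$ are isoperimetric exactly up to the radius in \eqref{rstar}.

In $Q_0$, a tube around a face of positive dimension has $\delta(E)=|E|$. By Theorem \ref{contact}, it is not a minimizer at radii in $[\frac12,R]$ when $n$ is large. Thus the conjecture that every volume has a minimizer which is a tube around a face, or the complement of one, holds up to the volume $\beta_nr_*^n$ and fails immediately afterwards.
\end{remark}

\subsection{The Position of a Small Slice\label{s32}}

In this subsection and the next, we work in the following setting. We fix $R\geq1$, a large $n$, a box with all edges at least $1$, and $r\in[\frac12,R]$. The set $E$ is a monotone minimizer of volume $v=\beta_nr^n$, and we assume that $\delta:=\delta(E)>0$.

After relabeling, $\delta=\delta_1$. We write $L:=L_1$, $V:=V_1$, $V_0:=V(0+)$ and $J:=J_m$, and we extend $V$ by zero beyond $L$. Let $\rho_0$ be the radius of $V_0$. For a level $W\in[3\delta,n^9\delta]$, let $\rho$ be its radius and let
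$$
t_W:=|\{t>0:\ V(t)>W\}|.
$$
Then $t_W<L$, because $V(L-)=\delta<W$.

The slices of $E$ have perimeter at least $J(V(t))\geq mV(t)/\rho_0$ relative to $(0,\infty)^m$. Hence \eqref{slice}, \eqref{orth} and Lemma \ref{bounds} give
\begin{equation}\label{PO}
\frac{mv}{\rho_0}\leq P(E,O)\leq\frac{nv}r+n\delta.
\end{equation}
Combining this with Theorem \ref{contact}(i) and \eqref{beta}, we find that
\begin{equation}\label{radii}
\rho_0\geq r\left(1-\frac2n\right),\qquad
\left(\frac\rho r\right)^m\leq e^{-c\sqrt n},\qquad
\rho\leq r\left(1-\frac c{\sqrt n}\right).
\end{equation}
In particular, $W<V_0$. The next lemma says that $E$ falls to the level $W$ essentially no later than the ball of the same volume does.

\begin{lemma}\label{position}
Let $\kappa\in(0,\frac12]$ satisfy $\rho\leq(1-\kappa)\rho_0$. Then
$$
t_W\leq\sqrt{r^2-\rho^2}+\frac{2\rho\delta}{\kappa W}+C\sqrt\kappa+n^{-10}.
$$
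If also $\rho\leq r/8$, then $C\sqrt\kappa$ may be replaced by $C\kappa\rho/n$.
\end{lemma}

\begin{proof}
The argument has three steps.

\textbf{Step 1.} \textit{We choose the calibration.}
Let $b:=\kappa J(W)$ and define $s>\rho_0$ by $mV_0/s+b=J(V_0)$. Put
$$
a(U):=\frac{mU}s+b\,\mathbf 1_{\{U>W\}}.
$$
On $[0,W]$ we have $a\leq J$, because $\rho<s$. The convex function $mU/s+b-J(U)$ vanishes at $V_0$, and it is nonpositive at $W$ because $\rho/s+\kappa\leq1$. Therefore $a\leq J$ on $[0,V_0]$ and $a\geq J$ on $[V_0,\infty)$. Lemma \ref{cal}, applied in $O$ with $g=J$, gives
\begin{equation}\label{p1}
P(E,O)\geq\frac{mv}s+bt_W+\int_0^{\beta_ms^m}\sqrt{\left(1-\frac{a^2}{J^2}\right)_+}\,dU.
\end{equation}

\textbf{Step 2.} \textit{We estimate the last integral.}
Write $U=\beta_m\varrho^m$, so that $dU=J\,d\varrho$, and put
$$
y:=\frac\varrho s,\qquad u:=\sqrt{1-y^2},\qquad
\xi:=\frac bJ=\kappa\left(\frac\rho\varrho\right)^{m-1}.
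$$
Then $a/J=y$ for $\varrho\leq\rho$ and $a/J=y+\xi$ for $\varrho>\rho$. Moreover,
$$
\int_0^suJ\,d\varrho=\beta_ns^m,
$$
since $s$ times this integral is the volume of $O\cap B(0,s)$.

For $d\geq0$ and $u>0$, we have
$$
u-\sqrt{(u^2-d)_+}\leq\frac d{2u}\left(1+\min\left\{1,\frac d{u^2}\right\}\right).
$$
Indeed, this is clear if $d\geq u^2$. Otherwise it follows from $\sqrt{1-x}\geq1-x$ and $\frac1{2-x}\leq\frac{1+x}2$ with $x=d/u^2$. We use it for $\varrho\in(\rho,s)$ with $d=\xi(2y+\xi)\leq3\xi$. Since $\xi J=b$ and $\int_\rho^s\frac yu\,d\varrho=\sqrt{s^2-\rho^2}$, the integral in \eqref{p1} is at least
$$
\beta_ns^m-b\left(\sqrt{s^2-\rho^2}+\mathcal R\right),
\quad\text{where}\quad
\mathcal R:=\int_\rho^s\left[\frac\xi u+\frac yu\min\left\{1,\frac{3\xi}{u^2}\right\}\right]d\varrho.
$$
We have $\xi\leq\kappa$ and $\frac yu\,d\varrho=-s\,du$. Hence
\begin{equation}\label{R1}
\mathcal R\leq s\left(\frac\pi2\kappa+2\sqrt{3\kappa}\right)\leq5s\sqrt\kappa.
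\end{equation}
If $\rho\leq r/8$, then $\rho\leq s/4$, and we split the integral at $s/2$. Below $s/2$, the integrand is at most $C\xi$, and $\int_\rho^\infty\xi\,d\varrho=\kappa\rho/(m-2)$. Above $s/2$, we have $\xi\leq2^{1-m}$, and the argument for \eqref{R1} applies with this number in place of $\kappa$. Thus, in this case,
\begin{equation}\label{R2}
\mathcal R\leq\frac{C\kappa\rho}n+5s\,2^{(1-m)/2}.
\end{equation}

\textbf{Step 3.} \textit{We show that $s$ is close to $r$ and conclude.}
For $x:=s/r$, Bernoulli's inequality gives $m/x+x^m-n\geq m(x-1)^2/x$. Since $v=\beta_nr^n$, it follows from \eqref{PO}, \eqref{p1} and Step 2 that
\begin{equation}\label{p2}
m\beta_nr^m\frac{(s-r)^2}{rs}+b\left(t_W-\sqrt{s^2-\rho^2}-\mathcal R\right)\leq n\delta.
\end{equation}
By Theorem \ref{contact}(i), \eqref{beta} and \eqref{radii}, both $n\delta$ and $b\leq m\beta_m\rho^{m-1}$ are at most $e^{-c\sqrt n}\beta_nr^m$. By \eqref{R1}, $\sqrt{s^2-\rho^2}+\mathcal R\leq5s$. Hence \eqref{p2} implies
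$$
(s-r)^2\leq Ce^{-c\sqrt n}s(1+s),
$$
and so $|s-r|\leq e^{-c\sqrt n}$ for a smaller $c$.

Now drop the first term of \eqref{p2} and divide by $b=\kappa mW/\rho$. We obtain
$$
t_W\leq\sqrt{r^2-\rho^2}+\sqrt{|s^2-r^2|}+\mathcal R+\frac{2\rho\delta}{\kappa W}.
$$
The two assertions follow from \eqref{R1} and \eqref{R2}, respectively.
\end{proof}

\subsection{The Length of a Neck}

We keep the setting of Subsection \ref{s32} and estimate $L-t_W$. Let $\eta:=e^{-c\sqrt m}$ be the error in Theorem \ref{contact}(ii) in dimension $m$, and put
$$
h:=\frac nr,\qquad K:=\frac{(1-\eta)m}\rho,\qquad\theta:=\frac hK.
$$
By \eqref{radii},
\begin{equation}\label{Kh}
K-h=\frac n\rho\left[(1-\eta)\frac mn-\frac\rho r\right]\geq c\sqrt n.
\end{equation}

\begin{lemma}\label{neck}
The following two estimates hold:
\begin{align}
L-t_W&\leq\frac2{K-h}\log\frac W\delta,\label{n1}\\
L-t_W&\leq\frac1{K-h}\left(\frac\pi2+\theta^2\frac W\delta+2\theta\log\frac W\delta\right).\label{n2}
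\end{align}
\end{lemma}

\begin{proof}
For $t\in(t_W,L)$, we have $\delta\leq V(t)\leq W$. By Theorem \ref{contact}(ii), the perimeter $p(t)$ of the slice relative to the cross-section of $\Omega$ satisfies, for almost every such $t$,
\begin{equation}\label{pK}
p(t)\geq(1-\eta)J(V(t))\geq KV(t).
\end{equation}
Let $\mu(t):=\int_t^LV(\tau)\,d\tau$. Concavity of $I_\Omega$ shows that $E\cap\{x_1<t\}$ has relative perimeter at least
$$
I_\Omega(v-\mu(t))\geq\left(1-\frac{\mu(t)}v\right)I_\Omega(v)\geq P(E,\Omega)-h\mu(t).
$$
For almost every $t$, this perimeter equals $P(E,\Omega\cap\{x_1<t\})+V(t)$. Therefore
\begin{equation}\label{cut}
P(E,\Omega\cap\{x_1>t\})\leq V(t)+h\mu(t).
\end{equation}

We first prove \eqref{n1}. Let $\gamma:=K-h$ and $\ell:=L-t_W$. By \eqref{slice}, \eqref{pK} and \eqref{cut}, we have $\gamma\mu\leq V=-\mu'$ almost everywhere on $(t_W,L)$. In particular, $\mu(t_W)\leq W/\gamma$, and
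$$
\frac{\delta\ell}2\leq\mu\left(t_W+\frac\ell2\right)\leq\frac W\gamma e^{-\gamma\ell/2}.
$$
Thus $x:=\gamma\ell/2$ satisfies $xe^x\leq W/\delta$. Since $W\geq3\delta$, this gives $x\leq\log(W/\delta)$.

To prove \eqref{n2}, apply Lemma \ref{cal} on $(t,L)$ with $g(U):=KU$ and $a(U):=hU+\gamma\delta$. Note that $a\leq g$ for $U\geq\delta$. Comparing the result with \eqref{cut} and letting $t\downarrow t_W$, we obtain
\begin{equation}\label{n3}
\gamma\delta\ell\leq\delta+\int_\delta^W\left(1-\sqrt{1-z^2}\right)dU,
\quad\text{where}\quad z:=\theta+(1-\theta)\zeta,\quad\zeta:=\frac\delta U.
\end{equation}
Now
$$
1-z^2=(1-\zeta^2)(1-\theta)\left(1+\theta\frac{1-\zeta}{1+\zeta}\right)
\geq(1-\zeta^2)(1-\theta^2-2\theta\zeta).
$$
Hence $\sqrt{1-z^2}\geq\sqrt{1-\zeta^2}-\theta^2-2\theta\zeta$. Inserting this in \eqref{n3} and using
$$
\int_1^\infty\left(1-\sqrt{1-x^{-2}}\right)dx=\frac\pi2-1,
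$$
we arrive at \eqref{n2}.
\end{proof}

The two lemmas combine as follows.

\begin{proposition}\label{touch}
In the setting of Subsection \ref{s32}, the following hold.
\begin{itemize}
\item[{\rm(i)}] The radius $\rho$ of $W=n^9\delta$ satisfies $\rho^2\leq r^2-1+C\frac{\log n}n$.
\item[{\rm(ii)}] If $r\leq1$, then $r\geq1-\frac{\pi^2}{8n^2}-Cn^{-9/4}$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $W=n^9\delta$ and $\kappa=n^{-6}$. By \eqref{radii}, Lemma \ref{position} applies. Together with \eqref{n1} and $L\geq1$, it yields
\begin{equation}\label{t1}
1\leq\sqrt{r^2-\rho^2}+Cn^{-3}+\frac{C\log n}{K-h}.
\end{equation}
By \eqref{Kh}, the last two terms tend to zero as $n\to\infty$. It follows that $\rho\leq(1-c)r$, so that in fact $K-h\geq cn/\rho$. Thus \eqref{t1} improves to
\begin{equation}\label{t2}
1\leq\sqrt{r^2-\rho^2}+Cn^{-3}+C\rho\frac{\log n}n,
\end{equation}
which proves (i).

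Now let $r\leq1$. Then $\sqrt{r^2-\rho^2}\leq r-\rho^2/2$, and \eqref{t2} gives $\rho\leq C\frac{\log n}n$.

We pass to the lower level $W=n^{3/2}\delta$, and from now on $\rho$ denotes its radius. It satisfies the same bound. The second part of Lemma \ref{position}, with $\kappa=n^{-1/4}$, gives
$$
t_W\leq r-\frac{\rho^2}2+C\rho n^{-5/4}+n^{-10}.
$$
At this level, $\theta\leq3\rho\leq C\frac{\log n}n$ and $\frac1{K-h}\leq\frac\rho n(1+C\frac{\log n}n)$. Hence \eqref{n2} gives
$$
L-t_W\leq\left(\frac\pi2+Cn^{-1/4}\right)\frac\rho n.
$$
Adding the two estimates and maximizing over $\rho$, we conclude that
$$
1\leq r-\frac{\rho^2}2+\left(\frac\pi2+Cn^{-1/4}\right)\frac\rho n+n^{-10}
\leq r+\frac{\pi^2}{8n^2}+Cn^{-9/4}.\qedhere
$$
\end{proof}

\subsection{A Competitor with One Neck}

\begin{proposition}\label{comp}
If $n$ is large and $\Omega$ has shortest edge $1$, then
$r_*(\Omega)\leq1-\frac{\pi^2}{8n^2}+Cn^{-9/4}$.
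\end{proposition}

\begin{proof}
We may assume that $L_1=1$. Put
$$
\rho:=\frac\pi{2n},\qquad\epsilon:=n^{-1/4},\qquad
d:=\frac\rho m\left(\frac\pi2-\epsilon\right),\qquad
W:=\frac{\beta_m\rho^m}{\sin\epsilon}.
$$
The radius of $W$ is $\rho_1=\rho[1+O(\frac{\log n}n)]$. Define $r>0$ by $r^2=(1-d)^2+\rho_1^2$. Since $d=\frac{\pi^2}{4n^2}+O(n^{-9/4})$, we have
\begin{equation}\label{rc}
r=1-\frac{\pi^2}{8n^2}+O(n^{-9/4})<1.
\end{equation}
Consider the continuous function
$$
V(t):=\begin{cases}
\beta_m(r^2-t^2)^{m/2},&0<t\leq1-d,\\[1mm]
\beta_m\rho^m/\cos\phi,\quad\phi:=m(1-t)/\rho,&1-d\leq t<1.
\end{cases}
$$
Let $F\subset\Omega$ be the set whose slice at $x_1=t$ is the corner ball of area $V(t)$. Thus $F$ arises from the corner ball of volume $v:=\beta_nr^n$ by replacing a cap with a neck.

On the neck, $J_m(V)\leq mV/\rho$ and $|V'|=(mV/\rho)\tan\phi$. The lateral area of the neck is therefore
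$$
\int_{1-d}^1\sqrt{J_m(V)^2+(V')^2}\,dt
\leq\beta_m\rho^m\int_0^{\frac\pi2-\epsilon}\frac{d\phi}{\cos^2\phi}=W\cos\epsilon.
$$
The removed cap has area at least $W$ and height at most $\rho_1^2$. Consequently,
$$
P(F,\Omega)\leq J_n(v)-\frac{W}{3\sqrt n}
\quad\text{and}\quad
v-W\rho_1^2\leq|F|\leq v+Wd.
$$
Since $J_n$ is increasing and concave,
$$
J_n(|F|)\geq J_n(v)-\frac nrW\rho_1^2\geq J_n(v)-\frac{CW}n.
$$
Thus $P(F,\Omega)<J_n(|F|)$ for large $n$, and $r_*(\Omega)$ is at most the radius of $|F|$. By \eqref{beta}, $W/v\leq Cn(\rho_1/r)^m$, so this radius is at most $r+n^{-10}$. Now use \eqref{rc}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $R=1$. If $\frac12\leq r<1-\frac{\pi^2}{8n^2}-Cn^{-9/4}$, then Proposition \ref{touch}(ii) shows that a monotone minimizer of volume $v=\beta_nr^n$ has $\delta(E)=0$. By \eqref{orth} and Lemma \ref{bounds}, $I_\Omega(v)=J_n(v)$. This and Proposition \ref{comp} prove \eqref{rstar}.

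Now let $r<r_*(\Omega)$, so that $r<1$, and let $E$ be any minimizer of volume $v=\beta_nr^n$. Since $I_\Omega=J_n$ near $v$, Lemma \ref{known}(iii) gives
$$
H=\frac mr\quad\text{and}\quad
\int_\Sigma|A|^2\,d\sigma\leq-J_n(v)J_n''(v)=\frac{H^2}m.
$$
Hence $\Sigma$ is totally umbilic, and each component $\Sigma_0$ is an open subset of a round sphere $\Gamma\subset\mathbb T$ of radius $r$. The set $\Gamma\setminus S$ is connected, because $\mathcal H^{n-2}(S)=0$. Since $\Sigma_0$ is open and closed in it, $\Sigma_0=\Gamma\setminus S$.

The area of $\Gamma$ is $2^nJ_n(v)$, which is the whole area of $\Sigma$. The reflected set is therefore the ball bounded by $\Gamma$. It is invariant under the coordinate reflections, so its center is a vertex of $\Omega$.
\end{proof}

\section{The Profile beyond the Critical Radius\label{s4}}

When $r>1$, no corner ball has the required volume. We show that truncated balls nevertheless give the correct exponential order of the gain over $J_n$.

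\begin{theorem}\label{beyond}
Let $r>1$. There exist $C$ and $n_0$, depending only on $r$, such that, for $n\geq n_0$, every box $\Omega\subset\mathbb R^n$ with shortest edge $1$, and $v=\beta_nr^n$,
$$
\frac1{2rn}(1-r^{-2})^{n/2}\leq1-\frac{I_\Omega(v)}{J_n(v)}\leq n^C(1-r^{-2})^{n/2}.
$$
\end{theorem}

\begin{proof}
Let $E$ be a monotone minimizer. By \eqref{orth}, the middle term is at most $r\delta(E)/v$. If $\delta(E)>0$, then Proposition \ref{touch}(i), with $R=r$, gives
$$
\delta(E)\leq\beta_m\left(r^2-1+C\frac{\log n}n\right)^{m/2}\leq n^C\beta_m(r^2-1)^{m/2}.
$$
The upper bound follows from this and \eqref{beta}.

For the lower bound, assume that $L_1=1$. Let $F:=\Omega\cap B(0,r)$ and $w:=|F|\leq v$. A coordinate of a uniformly distributed point in an $m$-dimensional ball of radius $\sqrt{r^2-1}$ has fourth moment $O(m^{-2})$. The probability that some coordinate exceeds $1$ in modulus is thus $O(m^{-1})$. Hence, for large $n$,
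$$
\delta_1(F)\geq\frac12\beta_m(r^2-1)^{m/2}.
$$
By \eqref{div},
$$
P(F,\Omega)\leq\frac{nw-\delta_1(F)}r\leq J_n(w)-\frac{\delta_1(F)}r.
$$
Since $I_\Omega/J_n$ is nonincreasing and $J_n(w)\leq nv/r$, we conclude that
$$
1-\frac{I_\Omega(v)}{J_n(v)}\geq1-\frac{I_\Omega(w)}{J_n(w)}
\geq\frac{\delta_1(F)}{nv}\geq\frac1{2rn}(1-r^{-2})^{n/2}.\qedhere
$$
\end{proof}

\section{Extremal Sets in Bourgain--Brezis--Mironescu Spaces\label{s5}}

We return to \eqref{jy}. If $E$ occupies a fraction $\vartheta$ of a cube $Q_j$, then the corresponding oscillation in \eqref{Bq} equals
$$
\Phi_q(\vartheta):=[\vartheta(1-\vartheta)^q+(1-\vartheta)\vartheta^q]^{1/q}.
$$

\begin{theorem}\label{app}
Let $q\in(1,\infty)$ and let $n$ be large, depending on $q$. For $r\in(0,1]$, put $v:=\beta_nr^n$ and $\Lambda:=J_n(v)$. If $r\leq1-2n^{-2}$, then
\begin{equation}\label{exact}
\sup_{P(E,Q_0)\leq\Lambda}\|\mathbf 1_E\|_{\mathcal B_q(Q_0)}=\Phi_q(v),
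\end{equation}
and the corner ball of radius $r$ attains the supremum. If $r\geq1-n^{-2}$, then the supremum is strictly larger than $\Phi_q(v)$.
\end{theorem}

\begin{proof}
Write $I:=I_{Q_0}$. Since $1<\frac{\pi^2}8<\frac32$, Theorem \ref{main} gives
$$
1-\tfrac32n^{-2}\leq r_*(Q_0)<1-n^{-2}.
$$
Testing \eqref{Bq} with the single cube $Q_0$ shows that $\|\mathbf 1_E\|_{\mathcal B_q(Q_0)}\geq\Phi_q(|E|)$. If $r\geq1-n^{-2}$, then $I(v)<\Lambda$, so a set of slightly larger volume is admissible. As $\Phi_q$ increases near $0$, the last assertion follows. It remains to prove the upper bound in \eqref{exact}.

\textbf{Step 1.} \textit{We find $\alpha,\lambda\geq0$ such that $\alpha+\lambda\Lambda=\Phi_q(v)$ and}
\begin{equation}\label{tan}
\Phi_q(\vartheta)\leq\alpha+\lambda I(\vartheta)\quad\textit{for all }\vartheta\in[0,\tfrac12].
\end{equation}
Define $g$ by $g(J_n(\vartheta))=\Phi_q(\vartheta)$ for $\vartheta\leq2^n\beta_n$. Since $2^n\beta_n\to0$, the formula for $\Phi_q$ shows that, uniformly on the domain of $g$,
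$$
\frac{sg'(s)}{g(s)}\to\frac1q\quad\text{and}\quad
\frac{sg''(s)}{g'(s)}\to\frac1q-1\qquad\text{as }n\to\infty.
$$
In particular, $g$ is concave. Let $\alpha+\lambda s$ be its tangent line at $\Lambda$. Then $\alpha\geq0$ and $\lambda\geq c_qrv^{1/q-1}/n$. Moreover, $g'(s)\leq\lambda(\Lambda/s)^{c_q}$ for $s\geq\Lambda$. Here $c_q>0$ denotes constants depending only on $q$.

Let $\varrho$ be the radius of $\vartheta$ and put $s:=J_n(\vartheta)$. If $\varrho\leq r_*(Q_0)$, then $I(\vartheta)=s$, and \eqref{tan} follows from the concavity of $g$.

If $r_*(Q_0)<\varrho\leq2$, then $s\geq(1+\frac1{4n})\Lambda$. Hence
$$
\alpha+\lambda s-g(s)=\int_\Lambda^s[\lambda-g'(\tau)]\,d\tau\geq c_q\lambda sn^{-2}.
$$
On the other hand, $I(\vartheta)\geq(1-e^{-c\sqrt n})s$ by Theorem \ref{contact}(ii) with $R=2$. This again gives \eqref{tan}.

If $\varrho>2$, then $\vartheta\geq(2/r)^nv$, and so $(2\vartheta)^{1/q-1}\leq\lambda$ for large $n$. By \eqref{had},
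$$
\Phi_q(\vartheta)\leq(2\vartheta)^{1/q}\leq2\lambda\vartheta\leq\lambda I(\vartheta).
$$

\textbf{Step 2.} \textit{We sum over a family of cubes.}
By symmetry, \eqref{tan} holds on $[0,1]$. Let $P(E,Q_0)\leq\Lambda$, let $\{Q_j\}$ be a family as in \eqref{Bq}, and put $\vartheta_j:=|E\cap Q_j|/|Q_j|$. By scaling, $\varepsilon^{n-1}I(\vartheta_j)\leq P(E,Q_j)$. Since the cubes are disjoint and there are at most $\varepsilon^{1-n}$ of them,
$$
\varepsilon^{n-1}\sum_j\Phi_q(\vartheta_j)
\leq\alpha+\lambda\sum_jP(E,Q_j)\leq\alpha+\lambda\Lambda=\Phi_q(v).\qedhere
$$
\end{proof}

\section{An Open Problem\label{s6}}

The mechanism behind the constant $\frac{\pi^2}8$ is local. Our proof, however, uses the coordinate directions in Theorem \ref{contact} and in the choice of slices.

\begin{openproblem}
Are geodesic balls isoperimetric up to the radius $1-\frac{\pi^2+o(1)}{8n^2}$ in every $n$-dimensional flat torus of injectivity radius $1$?
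\end{openproblem}

\end{document}
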